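\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{construction}[equation]{Construction}
\newtheorem{remark}[equation]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\mf}[1]{\mathfrak{#1}}
\newcommand{\mm}[1]{\mathrm{#1}}
\newcommand{\hot}{\mathbin{\widehat{\otimes}}}
\newcommand{\Fd}{F^{\dagger}}
\newcommand{\Lie}{\mm{Lie}}
\newcommand{\Sym}{\mm{Sym}}
\newcommand{\Hom}{\mm{Hom}}
\newcommand{\Map}{\mm{Map}}
\newcommand{\Der}{\mm{Der}}
\newcommand{\Spec}{\mm{Spec}}
\newcommand{\Mod}{\mm{Mod}}
\newcommand{\Ch}{\mm{Ch}}
\newcommand{\CAlg}{\mm{CAlg}}
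\newcommand{\LieAlgd}{\mm{LieAlgd}}
\newcommand{\FormMod}{\mm{FormMod}}
\newcommand{\MC}{\mm{MC}}
\newcommand{\MCd}{\mm{MC}^{\dagger}}
\newcommand{\gr}{\mm{gr}}
\newcommand{\ad}{\mm{ad}}
\newcommand{\op}{\mm{op}}
\DeclareMathOperator*{\colim}{colim}

\title{Koszul duality for weakly complete Lie algebroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A$ be a connective commutative dg-algebra of characteristic zero. Nuiten proved that formal moduli problems over $A$ are classified by dg-Lie algebroids, provided that $A$ has finitely many nonzero homotopy groups. We classify them for every $A$: they correspond to dg-Lie algebroids in which certain infinite series of brackets can be summed. We also show that this extra structure is needed exactly when $A$ has infinitely many nonzero homotopy groups. In that case some dg-Lie algebroids do not come from any formal moduli problem, and the tangent complex does not preserve geometric realizations.
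\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}
In characteristic zero, the relative tangent complex of a map $x\colon \Spec(A)\to X$ to a moduli space is a Lie algebroid over $A$, and one expects to recover the formal neighbourhood of $x$ from it. When $A$ is the ground field, this is the theorem of Pridham \cite{pri} and Lurie \cite{dagx}, which builds on work of Hinich \cite{hin}. Hennion \cite{hen} treated neighbourhoods that retract onto $\Spec(A)$, for $A$ noetherian and homologically bounded. The general question was taken up by Nuiten \cite{nui}, in the following setting.

\begin{definition}\label{def:fmp}
Let $k\to A$ be a map of connective commutative dg-algebras over $\Q$. Write $\CAlg^{\mm{sm}}_k/A$ for the full subcategory of the $\infty$-category $\CAlg_k/A$ on the \emph{small extensions}: the objects obtained from $A$ by finitely many pullbacks along the maps
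\begin{equation}\label{eq:zerosection}
(\mm{id},0)\colon A\longrightarrow A\oplus A[n], \qquad n\geq 1.
\end{equation}
A \emph{formal moduli problem} over $A$ is a functor $X$ from $\CAlg_k^{\mm{sm}}/A$ to spaces such that $X(A)$ is contractible and $X$ preserves pullbacks along the maps \eqref{eq:zerosection}. These functors form an $\infty$-category $\FormMod_A$.
\end{definition}

Let $\LieAlgd_A$ be the $\infty$-category of dg-Lie algebroids over $A$ up to quasi-isomorphism. The main theorem of \cite{nui} provides an adjunction
\begin{equation}\label{eq:nuiten}
\MC\colon \LieAlgd_A\rightleftarrows \FormMod_A\colon T_{A/}
\end{equation}
and shows that it is an equivalence if $A$ is \emph{eventually coconnective}, i.e.\ if $\pi_nA=0$ for $n\gg 0$. This hypothesis is not stable under fiber products of derived schemes. It fails for the polynomial ring on a generator of degree $2$, and for the derived self-intersection of any singular point of a variety. Our aim is to describe $\FormMod_A$ without it.

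The role of the hypothesis can be seen from \cite[Proposition 5.1]{nui}. By that result, the Lie algebroid of $\Spec(A\oplus A^{\oplus 2})$ is the product, rather than the sum, of the homogeneous components of the free Lie algebra on two generators of degree $-1$. This suggests that in the Lie algebroid of a formal moduli problem one should be able to sum homogeneous series
\begin{equation}\label{eq:series}
\sum_{n} a_n\cdot \ell_n(y_1,\dots,y_r),
\end{equation}
where $y_1,\dots,y_r$ are finitely many elements of \emph{negative} degree, the $\ell_n$ are Lie polynomials, and the degrees of the $a_n\in A$ tend to infinity. We call a dg-Lie algebroid \emph{weakly complete} if it comes with a rule for summing such series (Definition \ref{def:wc}). This is a strict algebraic structure on a chain complex, given by an explicit monad. Inverting the quasi-isomorphisms yields an $\infty$-category $\LieAlgd_A^\dagger$.

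\begin{theorem}\label{thm:main}
For every $A$ there is an equivalence of $\infty$-categories
$$
\MCd\colon \LieAlgd_A^\dagger\xrightarrow{\ \sim\ }\FormMod_A.
$$
It identifies $T_{A/}$ with the forgetful functor $\LieAlgd_A^\dagger\to\LieAlgd_A$.
\end{theorem}

No boundedness, coherence or finiteness condition is imposed on $k$, on $A$ or on the formal moduli problem. Theorem \ref{thm:main} lets us compute the adjunction \eqref{eq:nuiten}, and we use this to determine exactly when it is an equivalence.

\begin{theorem}\label{thm:sharp}
The following are equivalent:
\begin{enumerate}
\item $A$ is eventually coconnective.
\item The adjunction \eqref{eq:nuiten} is an equivalence.
\item Every Lie algebroid over $A$ is equivalent to $T_{A/X}$ for some formal moduli problem $X$.
\item The functor $\FormMod_A\to \Mod_A$ sending $X$ to $T_{A/X}$ preserves geometric realizations.
\end{enumerate}
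\end{theorem}

That (1) implies the other conditions is due to Nuiten; we prove the converses. By (4), if $A$ is not eventually coconnective then no monad that preserves geometric realizations can describe the structure on $T_{A/X}$ that classifies $X$. This excludes, for instance, the monads associated to operads. On the other hand, there is a range of degrees in which ordinary dg-Lie algebroids suffice over every base.

\begin{theorem}\label{thm:connective}
For every $A$, the adjunction \eqref{eq:nuiten} restricts to an equivalence between the Lie algebroids with homotopy in degrees $\geq -1$ and the formal moduli problems $X$ for which $T_{A/X}$ has homotopy in degrees $\geq -1$.
\end{theorem}

We do not know whether $-1$ can be replaced by an arbitrary lower bound.

The proof of Theorem \ref{thm:main} has two parts. The first is a Koszul duality between small extensions and finite cell objects, for which we adapt the argument of \cite{nui}. The second is to show that these cell objects generate $\LieAlgd_A^\dagger$ with no further relations. In \cite{dagx,nui} this step rests on the preservation of sifted colimits by the forgetful functor, which fails here by Theorem \ref{thm:sharp}. We keep Lurie's idea of resolving by smooth hypercovers \cite[Section 1.5]{dagx}, but we equip the hypercovers with a transfinite weight filtration. The key point (Lemma \ref{lem:key}) is that the contribution of the infinite series to this filtration is invariant under smooth maps. It therefore cancels, and the colimit of the hypercover can be computed one weight at a time.

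Other extensions of the Lurie--Pridham theorem to general bases change the class of functors. Gaitsgory and Rozenblyum \cite{gr} work with prestacks that are locally almost of finite type. Brantner, Magidson and Nuiten \cite{bmn} classify formal moduli stacks under a locally coherent derived scheme, in any characteristic and without a boundedness assumption, by partition Lie algebroids. Marlasca Aparicio \cite{mar} allows non-artinian nilpotent thickenings of a field. In these theories the tangent complex is an ind-coherent, pro-coherent or ultrasolid object. They do not describe $\FormMod_A$ for general $A$, and our results do not subsume them. Over a field, Le Grignou and Roca i Lucio \cite{lgr} showed that the operadic version \cite{ccn} of the Lurie--Pridham adjunction is an equivalence exactly when certain free algebras agree with their completions. The equivalence of (1) and (2) in Theorem \ref{thm:sharp} has the same mechanism. Their work also uses \emph{absolute} algebras, which have infinite sums but no topology. Weakly complete Lie algebroids follow this idea, with only the sums \eqref{eq:series} allowed. The name is borrowed from Monsky and Washnitzer \cite{mw}.

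\subsection*{Outline}
Section \ref{sec:wc} introduces weakly complete dg-Lie algebroids and their homotopy theory. Section \ref{sec:koszul} treats Koszul duality and Section \ref{sec:weights} constructs the weighted hypercovers. These are combined in Section \ref{sec:fmp} to prove Theorem \ref{thm:main}. Theorems \ref{thm:sharp} and \ref{thm:connective} are deduced in Section \ref{sec:comparison}.

\subsection*{Conventions}
We use homological grading, write $\partial$ for differentials and often suppress Koszul signs. Unadorned $\otimes$, $\Hom$, $\Sym$ and $\Lie$ are over $\Q$, and $\Ch$ is the category of rational chain complexes. We represent $A$ by a cdga that is free as a graded $k$-algebra on generators of degree $\geq 0$; every connective $k$-algebra has such a model. We put $T_A=\Der_k(A,A)$. A dg-Lie algebroid is a dg-$A$-module $\mf{g}$ with a dg-Lie bracket and a map $\rho\colon\mf{g}\to T_A$ of dg-$A$-modules and dg-Lie algebras, such that $[X,aY]=\pm a[X,Y]+\rho(X)(a)Y$. References to \cite{nui} follow the numbering of the arXiv version of December 2017.

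\section{Weakly complete dg-Lie algebroids}\label{sec:wc}
In this section we define weakly complete dg-Lie algebroids, describe those that are built from cells, and show that they admit a homotopy theory.

\subsection{The monad}
Let $V$ be a graded vector space with a linear map $\rho\colon V\to T_A$, and let $L=\Lie(V)$. The free graded Lie algebroid on $V$ is $F(V)=A\otimes L$, with bracket
\begin{equation}\label{eq:bracket}
[a\ell,b\ell']=\pm ab\,[\ell,\ell']+a\,\rho(\ell)(b)\,\ell'\pm b\,\rho(\ell')(a)\,\ell
\end{equation}
(see \cite[Section 2]{nuih}). For a graded subspace $P\subseteq L$, put
$$
(A\hot P)_n=\prod_{i\geq 0}A_i\otimes P_{n-i},
$$
with the product of the discrete topologies.

A derivation of degree $<-j$ vanishes on $A_j$. Hence, for $X$ and $Y$ of fixed degrees, each component of $[X,Y]$ depends on only finitely many components of $X$ and $Y$. The same holds for $\rho(X)(b)$, for fixed $b\in A$. Thus $\widehat{F}(V)=A\hot L$ is a graded Lie algebroid by continuity, and $A\hot P$ is a closed subalgebroid whenever $P$ is a subalgebra. We define
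$$
\Fd(V)=A\otimes L+\bigcup_P A\hot P\ \subseteq\ \widehat{F}(V),
$$
where $P$ runs over the finitely generated graded subalgebras of $L_{<0}$. The following observation, which holds because $A$ is connective, will be used repeatedly:
\begin{equation}\label{eq:negative}
\parbox{0.8\textwidth}{any finite set of elements of negative degree in $\Fd(V)$ is contained in a single such $A\hot P$.}
\end{equation}

\begin{lemma}\label{lem:monad}
The following hold.
\begin{enumerate}[leftmargin=*]
\item For a derivation $\theta$ of $L$, the operator $1\hot\theta$ preserves $\Fd(V)$.
\item $\Fd(V)$ is a subalgebroid of $\widehat{F}(V)$.
\item A linear map $f\colon V\to\Fd(V')$ over $T_A$ extends uniquely to a continuous map of graded Lie algebroids $\Fd(V)\to\Fd(V')$.
\item A linear map $\partial\colon V\to\Fd(V)$ of degree $-1$ with $\rho\partial=\partial\rho$ extends uniquely to a continuous operator on $\widehat{F}(V)$ that satisfies the Leibniz rules for the bracket and the $A$-action. It commutes with $\rho$ and preserves $\Fd(V)$.
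\end{enumerate}
\end{lemma}
\begin{proof}
Throughout, let $P\subseteq L_{<0}$ be generated by $y_1,\dots,y_r$.

For (1), the Jacobi identity shows that $\theta(P)$ lies in the span of the elements $\ad_{y_{i_1}}\cdots\ad_{y_{i_s}}(\theta y_j)$. These have negative degree for $s=s_0:=\max(|\theta|,0)$. Let $P'$ be generated by the $y_i$ and the elements with $s=s_0$. It contains all those with $s\geq s_0$. So $\theta(P)\subseteq P'$ in all but finitely many degrees, which proves (1).

For (2), the subalgebras $P$ form a directed set, so we only have to bracket $x\in L$ with $A\hot P$. This operation is $\rho(x)\hot 1+1\hot\ad_x$, and (1) applies.

For (3), extend $f$ to $F(V)$ by the universal property. The result is $A$-linear, so it extends continuously to $\widehat{F}(V)\to\widehat{F}(V')$. By \eqref{eq:negative} the $f(y_i)$ lie in some $A\hot P'$. This is a closed subalgebroid, so it contains $f(A\hot P)$.

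For (4), extend $\partial$ to a derivation from $L$ to the $L$-module $\Fd(V)$. The identity $\rho\partial=\partial\rho$ then holds on $L$. Together with \eqref{eq:bracket}, it shows that $\partial(a\ell)=(\partial a)\ell\pm a\,\partial\ell$ satisfies both Leibniz rules. This operator extends continuously. If $P'\supseteq P$ is chosen with $\partial y_i\in A\hot P'$, then $\partial(A\hot P)\subseteq A\hot P'$.
\end{proof}

By (3), $\Fd$ is a monad on graded vector spaces over $T_A$. By (4), it lifts to a monad on $\Ch/T_A$. It preserves injections, and each element of $\Fd(V)$ comes from a finite-dimensional subspace of $V$. Hence it preserves filtered colimits.

\begin{definition}\label{def:wc}
A \emph{weakly complete dg-Lie algebroid} over $A$ is an algebra for the monad $\Fd$ on $\Ch/T_A$.
\end{definition}

These objects form a locally presentable category, in which limits and filtered colimits are computed in $\Ch/T_A$. Ordinary dg-Lie algebroids are the algebras for $F$. The inclusion $F\subseteq \Fd$ thus gives a forgetful functor $U$ to dg-Lie algebroids, with a left adjoint $\mf{a}\mapsto\mf{a}^\dagger$. The additional structure on a weakly complete $\mf{g}$ is an extension of $F(\mf{g})\to\mf{g}$ to $\Fd(\mf{g})$, which assigns values to the series \eqref{eq:series}. If $A$ is concentrated in finitely many degrees, then $\Fd=F$.

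\subsection{Cell algebroids}
\begin{definition}
A \emph{cell algebroid} is a pair $\mf{g}=(\Fd(V),\partial)$ as in Lemma \ref{lem:monad}(4), with $\partial^2=0$, together with a well-ordered homogeneous basis $S$ of $V$ such that each $\partial s$ involves only generators $s'<s$. A \emph{cell subalgebroid} is one generated by a subset of $S$ and closed under $\partial$. A \emph{contractible pair} consists of two generators $x,y$ with $\partial x=y$; their anchors need not vanish.
\end{definition}

The structure map $\Fd(\mf{g})\to\mf{g}$ of a cell algebroid commutes with $\partial$ by continuity, so $\mf{g}$ is weakly complete. By K\"onig's lemma, $\mf{g}$ is the directed union of its finitely generated cell subalgebroids.

Let $\mf{h}$ be weakly complete. A linear map $V\to\mf{h}$ over $T_A$ extends to a map $f\colon\mf{g}\to\mf{h}$ of graded $\Fd$-algebras, and $f$ is a chain map as soon as $f\partial=\partial f$ on $V$. Indeed, let $V\oplus \partial V$ be the free complex on $V$. The composite of $f$ with the surjection $\Fd(V\oplus\partial V)\to\mf{g}$ is then induced by a chain map $V\oplus\partial V\to\mf{h}$, so it is a chain map. It follows that cell algebroids are exactly the objects obtained from $0$ by transfinitely many pushouts along the maps
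\begin{equation}\label{eq:gencof}
\Fd(\Q\,\partial e)\longrightarrow\Fd(\Q\,\partial e\oplus\Q e),
\end{equation}
where $e$ has arbitrary degree and arbitrary anchor.

For a well-ordered set $I$, let $\N^{(I)}$ be the free commutative monoid on $I$. We order it by comparing coefficients at the largest index where they differ. This is a well-order compatible with addition. Each element is a sum of nonzero elements in only finitely many ways.

A function $\mm{wt}\colon S\to\N^{(I)}\setminus\{0\}$ induces a grading $L=\bigoplus_\alpha L(\alpha)$. An element of $\mf{g}$ involves finitely many generators, so its component of weight $\alpha$ lies in $A\otimes L(\alpha)$. We call its nonzero components its \emph{terms}. There may be infinitely many of them.

\begin{definition}
Such a function is a \emph{weighting} of $\mf{g}$ if, for each $s\in S$, all terms of $\partial s$ have weight $\leq\mm{wt}(s)$. The tautological weighting $S\to\N^{(S)}$ is called the \emph{multidegree}.
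\end{definition}

In \eqref{eq:bracket}, the first summand is additive in the weights and the other two have strictly smaller weight. Consequently $\partial$ does not increase weights, and on elements of $L$ it strictly decreases the multidegree.

\begin{lemma}\label{lem:negative}
Let $\mf{g}$ be a cell algebroid and let $\mf{g}^-=\bigcup_P A\hot P$, so that $\mf{g}=\mf{g}^-\oplus (A\otimes L_{\geq 0})$ as a graded module. Then $\mf{g}^-$ is a cell algebroid whose generators are elements of $L_{<0}$, homogeneous for the multidegree. If $\mf{h}\subseteq\mf{g}$ is a cell subalgebroid, then so is $\mf{h}^-\subseteq\mf{g}^-$.
\end{lemma}
\begin{proof}
The subalgebra $L_{<0}$ is free, by the graded Shirshov--Witt theorem. We recall the argument. The tensor algebra $\mathcal{U}(L)$ is a free $\mathcal{U}(L_{<0})$-module by the PBW theorem. So $\Q$ has a free resolution of length one over $\mathcal{U}(L_{<0})$, and $H_2(L_{<0})=0$. As $L_{<0}$ is positively graded by word length, it is free on any set $S^-$ of multihomogeneous elements lifting a basis of its abelianization.

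Every finitely generated $P\subseteq L_{<0}$ lies in the subalgebra generated by a finite subset of $S^-$. Therefore $\mf{g}^-=\Fd(\Q S^-)$. By \eqref{eq:negative}, it contains $\partial v$ for each $v\in S^-$. All terms of $\partial v$ have smaller multidegree than $v$, so they involve only elements of $S^-$ of smaller multidegree. Ordering $S^-$ by multidegree gives the cell structure. Finally, $\mf{h}^-$ is generated by those $v$ whose multidegree is supported on the generators of $\mf{h}$.
\end{proof}

\subsection{Homotopy theory}
The usual proof that a contractible pair does not change homology needs a correction when its anchor is nonzero. We have to check that this correction stays inside $\Fd$.

\begin{lemma}\label{lem:pairs}
Let $\mf{g}'$ be obtained from a cell algebroid $\mf{g}$ by adjoining contractible pairs $(x_j,y_j)_{j\in J}$. Then the complex $\mf{g}'/\mf{g}$ has a continuous contracting homotopy. It does not increase weights, for any weighting of $\mf{g}'$ with $\mm{wt}(x_j)=\mm{wt}(y_j)$ for all $j$.
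\end{lemma}
\begin{proof}
Write $\mf{g}=\Fd(V)$, $\mf{g}'=\Fd(V')$ and $L'=\Lie(V')$. We grade $L'$ by $\N^{(S\sqcup J)}$, counting both $x_j$ and $y_j$ as the letter $j$, and call this grading the \emph{type}. Each $L'(\mu)$ is finite-dimensional. Let $\partial_0$ and $h$ be the derivations of $L'$ with $\partial_0x_j=y_j$ and $hy_j=x_j$, vanishing on all other generators. They preserve the type, and $w=[\partial_0,h]$ multiplies $L'(\mu)$ by the number of letters from $J$ in $\mu$. On $L'$, the operator $\partial-\partial_0$ strictly decreases the type.

Extend $h$ and $w$ to continuous $A$-linear operators on $\widehat{F}(V')$. They preserve $\mf{g}'$ by Lemma \ref{lem:monad}(1) and vanish on $\widehat{F}(V)$. Then
$$
D=[\partial,h]=w+N
$$
is a continuous $A$-linear chain map, and $N$ strictly decreases the type. On the quotient $\widehat{F}(V')/\widehat{F}(V)$ the operator $w$ is invertible. Modulo $A_{\geq i}\hot L'$ all sums are finite, so there $w^{-1}N$ is locally nilpotent, the types being well-ordered. Hence $D$ is invertible on $\widehat{F}(V')/\widehat{F}(V)$, with inverse the convergent series
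$$
D^{-1}=\sum_{m\geq 0}(-w^{-1}N)^m w^{-1}.
$$
The operator $hD^{-1}$ is a contracting homotopy that does not increase weights. It remains to prove that $D^{-1}$ preserves $\mf{g}'/\mf{g}$.

We claim that every finitely generated $P\subseteq L'_{<0}$ lies in a finitely generated, type-homogeneous subalgebra $P'\subseteq L'_{<0}$ such that $D$ preserves $A\hot P'$. By \eqref{eq:negative}, for each type $\mu$ there is a finite set $c(\mu)$ of types such that $\partial-\partial_0$ and $N$ send $L'_{<0}(\mu)$ into $A\hot P_\mu$, where $P_\mu$ is generated by the $L'_{<0}(\nu)$ with $\nu\in c(\mu)$. All terms that occur have type $<\mu$, so we may discard the $\nu\geq\mu$ from $c(\mu)$. By K\"onig's lemma, any finite set of types is then contained in a finite set $\Sigma$ with $c(\mu)\subseteq\Sigma$ for all $\mu\in\Sigma$. Let $P'$ be generated by the $L'_{<0}(\mu)$ with $\mu\in\Sigma$, where $\Sigma$ is so large that $P\subseteq P'$. Then $\partial$ preserves $A\hot P'$, and $D$ sends the generators of $P'$ into $A\hot P'$.

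To pass from generators to brackets, let $\beta(X,Y)=h[X,Y]-[hX,Y]-(-1)^{|X|}[X,hY]$. From \eqref{eq:bracket} we get
$$
\beta(a\ell,b\ell')=\pm a\,\rho(h\ell)(b)\,\ell'\pm b\,\rho(h\ell')(a)\,\ell,
$$
so $A\hot P'$ is closed under $\beta$. Since $\partial$ is a derivation,
$$
D[X,Y]-[DX,Y]-[X,DY]=\partial\beta(X,Y)\pm\beta(\partial X,Y)\pm\beta(X,\partial Y).
$$
The claim follows by induction on the length of brackets.

The image of $A\hot P'$ in $\widehat{F}(V')/\widehat{F}(V)$ is closed and stable under $w^{-1}$ and $N$, hence under $D^{-1}$. So $D^{-1}$ sends the image of $(\mf{g}')^-$ into $\mf{g}'/\mf{g}$. Finally, let $\ell\in L'(\mu)$ with $w\ell\neq 0$. Then $D^{-1}\ell=w^{-1}\ell-D^{-1}Nw^{-1}\ell$. Here $Nw^{-1}\ell$ is an element of $(\mf{g}')^-$ plus finitely many terms of smaller type. By induction on $\mu$, we conclude that $D^{-1}\ell\in\mf{g}'/\mf{g}$.
\end{proof}

\begin{proposition}\label{prop:model}
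Weakly complete dg-Lie algebroids form a semi-model category, with the quasi-isomorphisms as weak equivalences, the surjections as fibrations and the maps \eqref{eq:gencof} as generating cofibrations.
\end{proposition}
\begin{proof}
We transfer the model structure on $\Ch/T_A$. By the transfer lemma of \cite[Section 2]{nuih} (cf.\ \cite[12.1.4]{fre}), it suffices that adjoining contractible pairs to a cofibrant object is a quasi-isomorphism. Cofibrant objects are retracts of cell algebroids, so this follows from Lemma \ref{lem:pairs}.
\end{proof}

Let $\LieAlgd_A^\dagger$ be the localization at the quasi-isomorphisms. We use the standard consequences of Proposition \ref{prop:model} (see \cite[Section 2]{nuih} and \cite[Chapter 7]{cis}). Every object has a functorial replacement by a cell algebroid. Pushouts of cell algebroids along \eqref{eq:gencof}, and transfinite composites of these, are colimits in $\LieAlgd_A^\dagger$. The forgetful functors to $\LieAlgd_A$ and to $\Mod_A/T_A$ are right adjoints. In particular, the functor
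$$
\mf{n}\colon\LieAlgd_A^\dagger\longrightarrow\Mod_A,\qquad \mf{n}(\mf{g})=\mm{fib}(\mf{g}\to T_A),
$$
has a left adjoint. The following terminology will also be applied to formal moduli problems.

\begin{definition}\label{def:attach}
Let $\mathcal{C}$ be an $\infty$-category with a functor $\mf{n}\colon\mathcal{C}\to\Mod_A$ that has a left adjoint $K$. A map $X\to Y$ in $\mathcal{C}$ and a map of modules $M\to\mm{cofib}(\mf{n}X\to\mf{n}Y)$ determine, by adjunction, a square
$$\xymatrix@R=1.4pc{
K(M[-1])\ar[r]\ar[d] & X\ar[d]\\
K(0)\ar[r] & Y.
}$$
If this is a pushout, we say that $Y$ is obtained from $X$ by \emph{attaching} $M$.
\end{definition}

\begin{remark}\label{rem:attach}
This property is stable under colimits of the data $(X\to Y,M)$. It is also transitive. Suppose we have $X\to Y\to Y'$ and a map $M\to M'$ compatible with the maps to the cofibers. If $Y$ arises from $X$ by attaching $M$, and $Y'$ from $Y$ by attaching $M'/M$, then $Y'$ arises from $X$ by attaching $M'$. This follows by pasting pushouts, because $K(M'[-1])\to K((M'/M)[-1])$ is a pushout of $K(M[-1])\to K(0)$.
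\end{remark}

\begin{remark}\label{rem:cell}
Let $\mf{g}$ be obtained from a cell algebroid $\mf{h}$ by adjoining one generator $e$ of degree $q+1$. The complex $\Q\,\partial e\oplus\Q e$ is acyclic, so \eqref{eq:gencof} is equivalent to $K(A[q])\to 0$. Thus $\mf{g}$ is obtained from $\mf{h}$ by attaching $Ae\subseteq\mf{g}/\mf{h}$. Conversely, a class in $\pi_q\mf{n}(\mf{h})$ is represented by a cycle of $\mf{h}$ together with a primitive of its anchor. Hence every pushout of $\mf{h}$ along $K(A[q])\to 0$ arises in this way.
\end{remark}

\section{Koszul duality}\label{sec:koszul}
Call an object of $\LieAlgd_A^\dagger$ \emph{good} if it is represented by a cell algebroid with finitely many generators, all of negative degree. By Remark \ref{rem:cell}, these are the objects obtained from $0$ by finitely many pushouts along the maps $K(A[q])\to 0$ with $q\leq -2$. This section is devoted to the following result.

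\begin{proposition}\label{prop:koszul}
There is a functor $C^*\colon\LieAlgd_A^\dagger\to(\CAlg_k/A)^\op$ with these properties:
\begin{enumerate}[leftmargin=*]
\item For $\mf{a}\in\LieAlgd_A$, the algebra $C^*(\mf{a}^\dagger)$ is naturally equivalent to the Chevalley--Eilenberg algebra of $\mf{a}$.
\item It sends $K(A[q])\to 0$ to $A\to A\oplus A[-q-1]$, and pushouts along the first map to pullbacks along the second.
\item It restricts to an equivalence between the good objects and $(\CAlg_k^{\mm{sm}}/A)^\op$.
\end{enumerate}
\end{proposition}

We follow \cite[Sections 4 and 5]{nui}, where in particular the polynomial subalgebra of Lemma \ref{lem:poly} is introduced.

\begin{construction}
Let $\mf{g}=(\Fd(V),\partial)$ be a cell algebroid and $L=\Lie(V)$. The Chevalley--Eilenberg algebra of the underlying dg-Lie algebroid is the product over $p\geq 0$ of the spaces of $A$-multilinear alternating $p$-forms on $\mf{g}$ with values in $A$. Its differential is the sum of an internal part, induced by $\partial$, and a part $\delta$ that raises $p$ by one and is given by the bracket and the anchor. Let $C^*(\mf{g})$ be the dg-subalgebra of forms whose components are all continuous, $A$ being discrete. It maps to $A$ by taking the component $p=0$.

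Since $A$ is connective, any homogeneous linear map $\Sym^p(L[1])\to A$ vanishes in sufficiently negative degrees. It therefore extends uniquely to a continuous form, and
$$
C^*(\mf{g})\cong\Hom\big(\Sym(L[1]),A\big)
$$
as graded algebras. All maps between cell algebroids are continuous by Lemma \ref{lem:monad}(3), so $C^*$ is a functor.
\end{construction}

Let $Z(\mf{g})\subseteq C^*(\mf{g})$ be the subcomplex spanned by the $0$-forms and the $\delta$-closed $1$-forms. A $\delta$-closed $1$-form is a derivation from the free Lie algebra $L$ to the $L$-module $A$. Restriction to $V$ thus gives an isomorphism of graded vector spaces
\begin{equation}\label{eq:Z}
Z(\mf{g})\cong A\oplus\Hom(V[1],A).
\end{equation}

\begin{lemma}\label{lem:Z}
The inclusion $Z(\mf{g})\to C^*(\mf{g})$ is a quasi-isomorphism.
\end{lemma}
\begin{proof}
For $\mu\in\N^{(S)}$, the forms that vanish on $\Sym(L[1])$ in all multidegrees $<\mu$ form a subcomplex. The quotients by these subcomplexes present both $C^*(\mf{g})$ and $Z(\mf{g})$ as limits of well-ordered towers of surjections, continuous at limit stages. It therefore suffices to compare the layers.

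In the layers, the anchor and the differential on $L$ disappear, because they decrease the multidegree. What remains is obtained by applying $\Hom(-,A)$ to the homogeneous parts of the projection $C_*(L;\Q)\to\Q\oplus V[1]$ from the Chevalley--Eilenberg chain complex of $L$. This projection is a quasi-isomorphism because $L$ is free.
\end{proof}

Now suppose that $V$ is finite-dimensional and concentrated in negative degrees. Then $\mf{g}=A\hot L$. The graded dual $L[1]^\vee$ is connective and finite-dimensional in each degree. The forms with finitely many nonzero components make up a connective dg-subalgebra
$$
C^*_{\mm{poly}}(\mf{g})=A\otimes\Sym(L[1]^\vee)\subseteq C^*(\mf{g}).
$$
It is free as a graded $k$-algebra on generators of degree $\geq 0$, so it is cofibrant.

\begin{lemma}\label{lem:poly}
The relative cotangent complex of $C^*_{\mm{poly}}(\mf{g})\to C^*(\mf{g})$ vanishes after base change to $A$.
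\end{lemma}
\begin{proof}
Let $t_1,\dots,t_r$ be a basis of $L[1]^\vee$ in degree $0$. These are cycles for degree reasons. Without differentials, the inclusion is
$$
A[t_1,\dots,t_r]\otimes\Sym(L[1]^\vee_{>0})\longrightarrow A[[t_1,\dots,t_r]]\otimes\Sym(L[1]^\vee_{>0}),
$$
with power series taken degreewise. The $t_i$ form a regular sequence on both sides, with the same quotient $\overline{C}$. So $\overline{C}$ is the derived base change of either algebra along $\Q[t_1,\dots,t_r]\to\Q$, and $C^*(\mf{g})\otimes^{\mathbb{L}}_{C^*_{\mm{poly}}(\mf{g})}\overline{C}\simeq\overline{C}$. The relative cotangent complex therefore vanishes after base change to $\overline{C}$, and the map to $A$ factors over $\overline{C}$.
\end{proof}

\begin{proof}[Proof (of Proposition \ref{prop:koszul})]
By \eqref{eq:Z}, the functor $Z$ sends the adjunction of contractible pairs to a quasi-isomorphism. By the retract argument and Ken Brown's lemma, it preserves all quasi-isomorphisms between cell algebroids. Also by \eqref{eq:Z}, it sends a pushout along \eqref{eq:gencof} to a pullback along a surjection. Lemma \ref{lem:Z} now shows that $C^*$ descends to $\LieAlgd_A^\dagger$ and sends pushouts along $K(A[q])\to 0$ to pullbacks.

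Every object of $\LieAlgd_A$ is represented by a dg-Lie algebroid $\mf{a}=(F(V),\partial)$ built from cells. Then $\mf{a}^\dagger=(\Fd(V),\partial)$, and continuous forms on $\mf{a}^\dagger$ are the same as forms on $\mf{a}$. This proves (1).

For $V\in\Ch/T_A$, restriction of forms to $V$ gives a natural map of cdgas
$$
C^*(\Fd V)\longrightarrow A^V=A\oplus\Hom(V[1],A)
$$
to the square zero extension classified by the anchor. It is an isomorphism on $Z(\Fd V)$, hence a quasi-isomorphism. Taking $V=\Q[q]$ with zero anchor completes the proof of (2).

The functor $V\mapsto A^V$ is left Quillen, as a functor to the opposite of the category of cdgas over $A$. Its right adjoint sends $B$ to the mapping fiber $R(B)$ of $T_A\to\Der_k(B,A)$ \cite[Section 4.2]{nui}. Let $\mf{g}$ be a cell algebroid and let $\widetilde{C}\to C^*(\mf{g})$ be a cofibrant replacement. By adjunction, the map
\begin{equation}\label{eq:maps}
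\Map(\Fd V,\mf{g})\longrightarrow\Map_{\CAlg_k/A}\big(C^*(\mf{g}),C^*(\Fd V)\big)
\end{equation}
is obtained by applying $\Map_{/T_A}(V,-)$ to the composite $\mf{g}\to R(C^*(\mf{g}))\to R(\widetilde{C})$. Here the first map is adjoint to $C^*(\mf{g})\to A^{\mf{g}}$. It sends $X$ to $\rho(X)$ together with the derivation that evaluates $1$-forms on $X$.

Suppose that $\mf{g}$ has finitely many generators, all of negative degree. Choose $\widetilde{C}$ under $C^*_{\mm{poly}}(\mf{g})$. By Lemma \ref{lem:poly}, the map $R(\widetilde{C})\to R(C^*_{\mm{poly}}(\mf{g}))$ is a quasi-isomorphism. The map $T_A\to\Der_k(C^*_{\mm{poly}}(\mf{g}),A)$ is injective with cokernel $\Hom(L[1]^\vee,A)$. So there is a further quasi-isomorphism
$$
R(C^*_{\mm{poly}}(\mf{g}))\longrightarrow\Hom(L[1]^\vee,A)[-1]\cong A\hot L.
$$
The resulting map from $\mf{g}=A\hot L$ to $A\hot L$ is the identity up to sign. Hence \eqref{eq:maps} is an equivalence for good $\mf{g}$. Using (2) and induction on the cells of the source, $C^*$ is fully faithful on good objects. By (2) and full faithfulness, its essential image consists exactly of the algebras obtained from $A$ by pullbacks along \eqref{eq:zerosection}. This proves (3).
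\end{proof}

\section{Weighted resolutions}\label{sec:weights}
In this section we resolve a cell algebroid by objects that are unions of good ones, keeping control of the generators. Fix $\Gamma=\N^{(I)}$. A \emph{weighted cell algebroid} is a cell algebroid with a weighting in $\Gamma$. For $\alpha\in\Gamma$, it has subcomplexes
$$
W^\circ_{<\alpha}\mf{g}\subseteq W_{<\alpha}\mf{g}\subseteq W_{\leq\alpha}\mf{g}.
$$
The last two consist of the elements all of whose terms have weight $<\alpha$, respectively $\leq\alpha$. The first is $\bigcup_{\beta<\alpha}W_{\leq\beta}\mf{g}$. We write
$$
\gr_\alpha\mf{g}=W_{\leq\alpha}\mf{g}/W_{<\alpha}\mf{g}\cong A\otimes L(\alpha),\qquad
E_\alpha\mf{g}=W_{<\alpha}\mf{g}/W^\circ_{<\alpha}\mf{g}.
$$
The complex $E_\alpha\mf{g}$ records the infinite series whose weights accumulate at $\alpha$.

Let $\mf{g}^{<\alpha}\subseteq\mf{g}^{\leq\alpha}$ be the cell subalgebroids on the generators of weight $<\alpha$, respectively $\leq\alpha$. A bracket of weight $\leq\alpha$ that involves a generator of weight $\alpha$ is equal to that generator. Hence the generators of weight $\alpha$ span a cofibrant dg-$A$-module
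$$
M_\alpha(\mf{g})\subseteq\mf{g}^{\leq\alpha}/\mf{g}^{<\alpha}.
$$
A map is \emph{weighted} if it sends each generator $s$ into $W_{\leq\mm{wt}(s)}$. All the above constructions are functorial for weighted maps.

Call a chain map $p$ \emph{smooth} if it is surjective and its kernel has homology only in degrees $\geq -1$. Equivalently, $p$ is surjective and has the following lifting property: if $z$ is a cycle and $p(z)=\partial m$ with $|m|<0$, then there is an $x$ with $\partial x=z$ and $p(x)=m$. Smooth maps are stable under composition, base change and filtered colimits.

Finally, a weighted cell algebroid is \emph{essentially negative} if it is built from generators of negative degree and from contractible pairs whose two members have the same weight.

\begin{proposition}\label{prop:resolution}
For every weighted cell algebroid $\mf{g}$ there is an augmented simplicial object $\mf{u}_\bullet\to\mf{g}$ of weighted cell algebroids and weighted maps such that:
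\begin{enumerate}[leftmargin=*]
\item Each $\mf{u}_n$ is essentially negative.
\item For each $\alpha$, the matching maps of the augmented simplicial complex $W_{\leq\alpha}\mf{u}_\bullet\to W_{\leq\alpha}\mf{g}$ are smooth.
\item For each $\alpha$, the map $|M_\alpha(\mf{u}_\bullet)|\to M_\alpha(\mf{g})$ is a quasi-isomorphism.
\end{enumerate}
\end{proposition}

Here $|-|$ denotes the geometric realization, which for complexes is the direct sum total complex. The content of the proposition is that (2) implies (3).

\begin{construction}\label{con:factor}
Let $\mf{m}$ be a weighted cell algebroid, or a finite limit of these along weighted maps. In the second case let $W_{\leq\alpha}\mf{m}$ be the corresponding limit. Let $p\colon\mf{k}\to\mf{m}$ be a weighted map from a weighted cell algebroid. We can enlarge $\mf{k}$ over $\mf{m}$ in two ways.
\begin{itemize}[leftmargin=*]
\item Given $m\in W_{\leq\alpha}\mf{m}$, adjoin a contractible pair of weight $\alpha$ mapping to $(m,\partial m)$.
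\item Given $m\in W_{\leq\alpha}\mf{m}$ and a cycle $z\in W_{\leq\alpha}\mf{k}$ with $p(z)=\partial m$, adjoin a generator $s$ of weight $\alpha$ with $\partial s=z$ and $p(s)=m$.
\end{itemize}
The small object argument gives three factorizations $\mf{k}\subseteq\mf{k}'\to\mf{m}$. Using pairs only, the second map becomes surjective on each $W_{\leq\alpha}$. Using pairs and generators of negative degree, it becomes smooth on each $W_{\leq\alpha}$. Using pairs and generators of all degrees, it becomes a surjective quasi-isomorphism on each $W_{\leq\alpha}$.
\end{construction}

\begin{lemma}\label{lem:invariance}
Let $p\colon\mf{k}\to\mf{g}$ be a weighted map of weighted cell algebroids that is a quasi-isomorphism on each $W_{\leq\beta}$. Then each $E_\alpha(p)$ is a quasi-isomorphism.
\end{lemma}
\begin{proof}
If $p$ adjoins contractible pairs as in Construction \ref{con:factor}, then by Lemma \ref{lem:pairs} it is a quasi-isomorphism on each $W_{\leq\beta}$, $W_{<\alpha}$ and $W^\circ_{<\alpha}$, hence on $E_\alpha$.

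Next suppose that $p$ is the inclusion of a cell subalgebroid. Factor it as $\mf{k}\subseteq\mf{k}'\to\mf{g}$ using pairs only. The second map is a surjective quasi-isomorphism on each $W_{\leq\beta}$. We can therefore construct a weighted section under $\mf{k}$, one generator at a time. So $p$ is a retract of $\mf{k}\to\mf{k}'$, and the first case applies.

In general, factor $(p,\mm{id})$ as $\mf{k}\sqcup\mf{g}\subseteq\mf{c}\to\mf{g}$, where the second map is a quasi-isomorphism on each $W_{\leq\beta}$. The previous case applies to $\mf{k}\to\mf{c}$ and to $\mf{g}\to\mf{c}$. The result follows by two-out-of-three.
\end{proof}

The next lemma is where it matters that the series \eqref{eq:series} involve only finitely many elements, all of negative degree.

\begin{lemma}\label{lem:key}
Let $p\colon\mf{k}\to\mf{g}$ be a weighted map of weighted cell algebroids that is smooth on each $W_{\leq\beta}$. Then each $E_\alpha(p)$ is a quasi-isomorphism.
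\end{lemma}
\begin{proof}
The generators of $\mf{k}^-$ from Lemma \ref{lem:negative} are multihomogeneous, so $\mf{k}^-$ inherits a weighting. Elements of the complement $A\otimes L_{\geq 0}$ have finitely many terms. It follows that $E_\alpha(\mf{k}^-)\to E_\alpha(\mf{k})$ is an isomorphism. The same holds for any weighted cell algebroid.

Factor $p$ as $\mf{k}\subseteq\mf{l}\to\mf{g}$, where the second map is a quasi-isomorphism on each $W_{\leq\beta}$, and consider the square
$$\xymatrix@R=1.5pc{
\mf{k}^-\ar[r]\ar[d] & \mf{k}\ar[d]^p\\
\mf{l}^-\ar[r]\ar@{..>}[ru] & \mf{g}.
}$$
By Lemma \ref{lem:negative}, the left map adjoins generators of negative degree. Since $p$ is smooth on each $W_{\leq\beta}$, we can construct a weighted diagonal one generator at a time. After applying $E_\alpha$, the top map becomes an isomorphism, so the diagonal exhibits $E_\alpha(p)$ as a retract of the bottom map. The latter is $E_\alpha(\mf{l}^-)\cong E_\alpha(\mf{l})\to E_\alpha(\mf{g})$, which is a quasi-isomorphism by Lemma \ref{lem:invariance}.
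\end{proof}

\begin{proof}[Proof (of Proposition \ref{prop:resolution})]
We construct $\mf{u}_\bullet$ by induction over the skeleta, in the category of objects over $\mf{g}$. At stage $n$, the latching object is obtained from $0$ by pushouts along the earlier latching maps. It is an essentially negative weighted cell algebroid, whose generators are the degeneracies of the generators adjoined so far. We define $\mf{u}_n$ by applying Construction \ref{con:factor}, with pairs and generators of negative degree, to the map from the latching object to the matching object. This gives (1) and (2).

We first show that $|W_{\leq\alpha}\mf{u}_\bullet|\to W_{\leq\alpha}\mf{g}$ is a quasi-isomorphism. Let $N_n$ be the terms of the normalized complex of $W_{\leq\alpha}\mf{u}_\bullet$. Let $Z_n$ be the kernel of the $n$-th matching map, and put $Z_{-1}=W_{\leq\alpha}\mf{g}$. The matching maps are surjective, so there are short exact sequences
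$$
0\longrightarrow Z_n\longrightarrow N_n\longrightarrow Z_{n-1}\longrightarrow 0.
$$
The map from the $n$-skeleton of the realization to $W_{\leq\alpha}\mf{g}$ therefore has cofiber $Z_n[n+1]$. By (2), its homology lies in degrees $\geq n$. Letting $n$ tend to infinity proves the assertion.

Taking directed unions, the same holds for $W^\circ_{<\alpha}$. On each $W_{\leq\beta}$, the augmentation $\mf{u}_n\to\mf{g}$ is a finite composite of base changes of matching maps, so it is smooth. By Lemma \ref{lem:key}, $E_\alpha\mf{u}_\bullet$ is levelwise quasi-isomorphic to the constant object $E_\alpha\mf{g}$. Hence the assertion holds for $E_\alpha$, and then for $W_{<\alpha}$. We conclude that
\begin{equation}\label{eq:gr}
|\gr_\alpha\mf{u}_\bullet|\longrightarrow\gr_\alpha\mf{g}
\end{equation}
is a quasi-isomorphism for all $\alpha$.

For any weighted cell algebroid $\mf{k}$, the sum $\bigoplus_\alpha\gr_\alpha\mf{k}$ is an $A$-linear dg-Lie algebra, because the anchor terms in \eqref{eq:bracket} decrease the weight. Its lower central series is a natural filtration that is finite in each weight. The layers are the homogeneous parts $\Lie^m_A\big(\bigoplus_\beta M_\beta(\mf{k})\big)$ of the free Lie algebra. In weight $\alpha$, the layer $m=1$ is $M_\alpha(\mf{k})$. For $m\geq 2$ the layer is a natural retract of a finite sum of tensor products
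$$
M_{\beta_1}(\mf{k})\otimes_A\dots\otimes_A M_{\beta_m}(\mf{k}),\qquad \beta_1,\dots,\beta_m<\alpha.
$$
Tensor products of cofibrant modules commute with geometric realization up to quasi-isomorphism. So if (3) holds in all weights $<\alpha$, then \eqref{eq:gr} is a quasi-isomorphism on the layers with $m\geq 2$, and therefore also on the layer $m=1$. This proves (3) by induction on $\alpha$.
\end{proof}

\section{Formal moduli problems}\label{sec:fmp}
We now prove Theorem \ref{thm:main}. By Proposition \ref{prop:koszul}, we may view $\FormMod_A$ as the $\infty$-category of presheaves on the good objects of $\LieAlgd_A^\dagger$ that send $0$ to a point and send pushouts along $K(A[q])\to 0$, for $q\leq -2$, to pullbacks. The functor
$$
\MCd\colon\LieAlgd_A^\dagger\longrightarrow\FormMod_A,\qquad \mf{g}\longmapsto\Map(-,\mf{g}),
$$
is the restricted Yoneda embedding.

The $\infty$-category $\FormMod_A$ is presentable, and its limits and filtered colimits are computed pointwise. The $\infty$-category $\Mod_A$ has a similar description, by presheaves on the finite cell modules with cells of negative degree (\cite[Theorem 1.3.12]{dagx}, see \cite[Section 6.1]{nui}). Restriction along $K$ therefore defines a functor
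$$
\mf{n}\colon\FormMod_A\longrightarrow\Mod_A\qquad\text{with}\qquad \mf{n}\circ\MCd\simeq\mf{n}.
$$
It preserves limits and filtered colimits, so it has a left adjoint and Definition \ref{def:attach} applies. It detects equivalences, by induction on the cells of a good object. Consequently, $\MCd$ sends directed unions of weakly complete dg-Lie algebroids to colimits, since this can be checked after applying $\mf{n}$.

The theorem will follow from the fact that $\MCd$ preserves cell attachments of every degree.

\begin{proposition}\label{prop:cells}
Let $\mf{g}$ be obtained from a cell algebroid $\mf{h}$ by adjoining one generator $e$. Then $\MCd(\mf{g})$ is obtained from $\MCd(\mf{h})$ by attaching $Ae\subseteq\mf{g}/\mf{h}$.
\end{proposition}

\begin{lemma}\label{lem:negcells}
Let $\mf{u}$ be an essentially negative weighted cell algebroid. Then $\MCd(\mf{u}^{\leq\alpha})$ is obtained from $\MCd(\mf{u}^{<\alpha})$ by attaching $M_\alpha(\mf{u})$.
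\end{lemma}
\begin{proof}
Adjoin the generators and pairs of weight $\alpha$ one at a time. By Remark \ref{rem:attach} and transfinite induction, it suffices to treat a single step $\mf{k}\subseteq\mf{k}'$. For a pair, the map is an equivalence and the module is acyclic, so there is nothing to prove.

For a generator $s$ of negative degree, write $\mf{k}$ as the directed union of its finitely generated essentially negative cell subalgebroids that contain $\partial s$. These are good, by Lemma \ref{lem:pairs} and Remark \ref{rem:cell}. By Remark \ref{rem:attach} we may thus assume that $\mf{k}$ is good. The assertion is then, by the Yoneda lemma, the pullback condition that defines formal moduli problems.
\end{proof}

\begin{lemma}\label{lem:hypercover}
Let $\mf{u}_\bullet\to\mf{g}$ be an augmented simplicial weakly complete dg-Lie algebroid with smooth matching maps. Then $\MCd(\mf{g})$ is the colimit of $\MCd(\mf{u}_\bullet)$.
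\end{lemma}
\begin{proof}
This is the argument of \cite[Section 1.5]{dagx}. Let $X\to Y$ be the $n$-th matching map of $\MCd(\mf{u}_\bullet)\to\MCd(\mf{g})$. The strict matching maps of $\mf{u}_\bullet$ are surjective, so on underlying complexes they compute the derived ones. Since $\mf{n}$ preserves limits, the fiber $Z$ of $\mf{n}X\to\mf{n}Y$ has homotopy only in degrees $\geq -1$.

We claim that $X(\mf{k})\to Y(\mf{k})$ is surjective on $\pi_0$ for each good $\mf{k}$. Suppose this holds for $\mf{k}$, and let $\mf{k}'$ be a pushout of $\mf{k}$ along $K(A[q])\to 0$ with $q\leq -2$. Given $y\in Y(\mf{k}')$, the obstruction to extending a lift of $y|_{\mf{k}}$ to a lift of $y$ lies in $\pi_qZ=0$. The claim follows by induction.

Thus $\MCd(\mf{u}_\bullet)(\mf{k})\to\MCd(\mf{g})(\mf{k})$ is a hypercover of spaces, hence a colimit diagram \cite[Section 6.5.3]{htt}. So $\MCd(\mf{g})$ is the colimit in presheaves, and a fortiori in $\FormMod_A$.
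\end{proof}

\begin{proof}[Proof (of Proposition \ref{prop:cells})]
Index the generators $s_i$ of $\mf{h}$ by an initial segment of a limit ordinal $\kappa$. Let $\Gamma=\N^{(\kappa+\omega)}$, with basis $\epsilon_i$. Give $s_i$ the weight $\epsilon_i$ and give $e$ the weight $\epsilon=\epsilon_\kappa$. Then
$$
\mf{g}^{<\epsilon}=\mf{h},\qquad\mf{g}^{\leq\epsilon}=\mf{g},\qquad M_\epsilon(\mf{g})=Ae,\qquad M_\alpha(\mf{g})=0\ \text{ for }\alpha>\epsilon.
$$
Each element of a weighted cell algebroid $\mf{k}$ involves finitely many generators. Since $\kappa$ and $\kappa+\omega$ are limit ordinals, it follows that
$$
\mf{k}=\bigcup_{\alpha}W_{\leq\alpha}\mf{k}\qquad\text{and}\qquad\mf{k}^{<\epsilon}=\bigcup_{\alpha<\epsilon}W_{\leq\alpha}\mf{k}.
$$

Choose $\mf{u}_\bullet\to\mf{g}$ as in Proposition \ref{prop:resolution}. By the last display, both $\mf{u}_\bullet\to\mf{g}$ and $\mf{u}_\bullet^{<\epsilon}\to\mf{h}$ have smooth matching maps. Form the following colimits in $\FormMod_A$:
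$$
X^{\leq\alpha}=\big|\MCd(\mf{u}_\bullet^{\leq\alpha})\big|,\qquad
X^{<\alpha}=\big|\MCd(\mf{u}_\bullet^{<\alpha})\big|\simeq\colim_{\beta<\alpha}X^{\leq\beta}.
$$
Lemma \ref{lem:hypercover} gives
$$
X^{<\epsilon}\simeq\MCd(\mf{h})\qquad\text{and}\qquad\colim_\alpha X^{\leq\alpha}\simeq\MCd(\mf{g}).
$$

By Lemma \ref{lem:negcells} and Remark \ref{rem:attach}, $X^{\leq\alpha}$ is obtained from $X^{<\alpha}$ by attaching $|M_\alpha(\mf{u}_\bullet)|$. This module is equivalent to $M_\alpha(\mf{g})$ by Proposition \ref{prop:resolution}(3). It vanishes for $\alpha>\epsilon$, so $X^{\leq\epsilon}\simeq\MCd(\mf{g})$. The augmentation therefore identifies the data $\big(X^{<\epsilon}\to X^{\leq\epsilon},|M_\epsilon(\mf{u}_\bullet)|\big)$ with $\big(\MCd(\mf{h})\to\MCd(\mf{g}),Ae\big)$, which proves the proposition.
\end{proof}

\begin{proof}[Proof (of Theorem \ref{thm:main})]
For full faithfulness, fix $\mf{z}\in\LieAlgd_A^\dagger$. We show that
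$$
\Map(\mf{g},\mf{z})\longrightarrow\Map\big(\MCd(\mf{g}),\MCd(\mf{z})\big)
$$
is an equivalence, by induction over the generators of a cell algebroid $\mf{g}$. For $\mf{g}=0$ both sides are contractible. Both sides send the unions at limit stages to limits. Suppose that $\mf{g}$ arises from $\mf{h}$ by adjoining a generator of degree $q+1$. By Remark \ref{rem:cell} and Proposition \ref{prop:cells}, the fibers of the two sides over a map $\mf{h}\to\mf{z}$ are both identified with the space of null-homotopies of $A[q]\to\mf{n}(\mf{h})\to\mf{n}(\mf{z})$. This completes the induction.

For essential surjectivity, let $X\in\FormMod_A$. We construct cell algebroids $0=\mf{g}^{(0)}\subseteq\mf{g}^{(1)}\subseteq\cdots$ with compatible maps $\MCd(\mf{g}^{(i)})\to X$. A homotopy class in the fiber of $\mf{n}(\mf{g}^{(i)})\to\mf{n}(X)$ consists of a map $A[q]\to\mf{n}(\mf{g}^{(i)})$ and a null-homotopy in $\mf{n}(X)$. Let $\mf{g}^{(i+1)}$ be obtained by adjoining one generator for each such class. By Proposition \ref{prop:cells}, the null-homotopies extend the map to $X$ over $\MCd(\mf{g}^{(i+1)})$, and the chosen classes vanish in the next fiber. For the union $\mf{g}$, the map $\MCd(\mf{g})\to X$ is an equivalence after applying $\mf{n}$, hence an equivalence.

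Finally, $T_{A/X}$ is characterized by natural equivalences $\Map(\mf{a},T_{A/X})\simeq X(C^*(\mf{a}))$, where $\mf{a}$ runs over the Lie algebroids built from finitely many cells of negative degree \cite[Section 6.2]{nui}. For $X=\MCd(\mf{g})$, Proposition \ref{prop:koszul}(1) identifies the right-hand side with $\Map(\mf{a}^\dagger,\mf{g})\simeq\Map(\mf{a},U\mf{g})$. Hence $T_{A/}\circ\MCd\simeq U$.
\end{proof}

\section{Comparison with dg-Lie algebroids}\label{sec:comparison}
Theorem \ref{thm:main} identifies the adjunction \eqref{eq:nuiten} with
$$
(-)^\dagger\colon\LieAlgd_A\rightleftarrows\LieAlgd_A^\dagger\colon U.
$$
At a dg-Lie algebroid $(F(V),\partial)$ built from cells, the unit is the inclusion $F(V)\subseteq\Fd(V)$. We deduce the remaining two theorems by examining this inclusion.

\begin{proof}[Proof (of Theorem \ref{thm:sharp})]
The implication (1)$\Rightarrow$(2) is \cite[Theorem 6.1]{nui}. Clearly (2) implies (3). It also implies (4), because $\LieAlgd_A\to\Mod_A$ preserves sifted colimits \cite[Proposition 2.4]{nui}. Now assume that (1) fails. Choose cycles $a_n\in A_n$, for $n\geq 1$, infinitely many of which are not boundaries.

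\emph{Failure of} (3). Let $V$ have basis $y,z$ of degree $-1$, with zero anchor and differential, and let $L=\Lie(V)$. Then
$$
\pi_*F(V)=\pi_*A\otimes L\qquad\text{and}\qquad\pi_*\Fd(V)=\pi_*A\hot L.
$$
Suppose that $F(V)\simeq U\mf{g}$. The adjoint map $\Fd(V)\to\mf{g}$ induces a retraction of graded Lie algebras $r\colon\pi_*A\hot L\to\pi_*A\otimes L$. Consider the class
$$
\xi=\sum_{n\geq 1}[a_n]\,\ad_y^{n-1}(z)\in\pi_0\Fd(V).
$$
For each $m$, it is the sum of its first $m$ summands and an element in the image of $\ad_y^m$. Applying $r$, we find that $r(\xi)$ agrees with $\xi$ up to brackets of length $>m$. Hence $r(\xi)=\xi$. But $\ad_y^{n-1}(z)\neq 0$ for all $n$, so $\xi$ is not a finite sum. This is a contradiction.

\emph{Failure of} (4). Let $z$ have degree $-1$. For a complex $V$, put $\Theta(V)=\Fd(\Q z\oplus V)$, with zero anchor. As a functor to $\LieAlgd_A^\dagger$, this preserves geometric realizations. Let $V_\bullet$ be the reduced rational chains on the simplicial circle, placed in internal degree $-1$. Then $|V_\bullet|\simeq\Q x$ with $x$ of degree $0$. If (4) holds, the comparison map of complexes
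\begin{equation}\label{eq:assembly}
|\Theta(V_\bullet)|\longrightarrow\Theta(\Q x)
\end{equation}
is an equivalence.

Let $L^n(V)\subseteq\Lie(\Q z\oplus V)$ be spanned by the brackets with $n$ letters $z$ and $n-1$ letters from $V$. There is a natural chain map $\Theta(V)\to A\otimes L^n(V)$. Since $L^n(V)$ is a natural retract of a finite sum of shifts of $V^{\otimes(n-1)}$, the simplicial vector space $L^n(V_\bullet)$ has homotopy only in simplicial degree $n-1$. The inclusion of its $p$-skeleton is therefore null-homotopic for $p<n-1$. Every class in the source of \eqref{eq:assembly} comes from a finite skeleton. So its image in $\pi_*A\otimes L^n(\Q x)$ vanishes for $n\gg 0$.

On the other hand, $z$ and $[x,z]$ have negative degree, so
$$
\sum_{n\geq 1}a_n\,\ad_{[x,z]}^{n-1}(z)
$$
is a cycle of $\Theta(\Q x)$. The bracket $\ad_{[x,z]}^{n-1}(z)\in L^n(\Q x)$ is nonzero, as its expansion in the tensor algebra contains the word $(xz)^{n-1}z$ with coefficient $1$. This cycle thus has nonzero image in $\pi_*A\otimes L^n(\Q x)$ for infinitely many $n$, and \eqref{eq:assembly} is not surjective on $\pi_0$.
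\end{proof}

\begin{proof}[Proof (of Theorem \ref{thm:connective})]
Let $\mf{a}=(F(V),\partial)$ be a dg-Lie algebroid built from cells, with homotopy in degrees $\geq -1$. We show that $\mf{a}^\dagger/\mf{a}$ is acyclic, so that the unit at $\mf{a}$ is an equivalence.

Put $L=\Lie(V)$ and $\mf{b}=A\otimes L_{\leq -2}\subseteq\mf{a}$. This subalgebroid contains all elements of degree $\leq -2$. The argument of Lemma \ref{lem:negative} shows that it is built from cells of degree $\leq -2$. We claim that
\begin{equation}\label{eq:tails}
\mf{b}^\dagger/\mf{b}\longrightarrow\mf{a}^\dagger/\mf{a}
\end{equation}
is an isomorphism. It is injective, since $\mf{b}^\dagger\cap\mf{a}=\mf{b}$. For surjectivity, it suffices that $P_{\leq -2}$ is finitely generated whenever $P\subseteq L_{<0}$ is. As an ideal of $P$, it is generated by the generators of degree $\leq -2$ and the brackets of two generators of degree $-1$. Its abelianization is therefore a finitely generated module over the enveloping algebra of $P/P_{\leq -2}$. That algebra is an exterior algebra on finitely many generators. So the abelianization is finite-dimensional, and the negatively graded Lie algebra $P_{\leq -2}$ is finitely generated.

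Choose a surjection $\mf{p}\to\mf{a}$, where $\mf{p}$ is the free dg-Lie algebroid on a family of contractible pairs. Then $\mf{p}$ is acyclic, and so is $\mf{p}^\dagger$ by Lemma \ref{lem:pairs}. The kernel of $\mf{p}\to\mf{a}$ has homology only in degrees $\geq -2$. Hence $\mf{b}\to\mf{a}$ lifts to $\mf{p}$, one cell at a time. The isomorphism \eqref{eq:tails} thus factors over the acyclic complex $\mf{p}^\dagger/\mf{p}$, and $\mf{a}^\dagger/\mf{a}$ is acyclic.

Conversely, let $\mf{g}\in\LieAlgd_A^\dagger$ have homotopy in degrees $\geq -1$. The unit at $U\mf{g}$ is an equivalence by the above. Since $U$ detects equivalences, the triangle identity shows that the counit $(U\mf{g})^\dagger\to\mf{g}$ is an equivalence as well.
\end{proof}

\end{document}
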